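\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}

\begin{document}

\title{Outage Analysis of Small Cell Networks with Multi-antenna Base Stations: A Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a Poisson small cell network with $M$ antennas per base station (BS), the outage probability is determined by the inverse of an $M\times M$ triangular Toeplitz matrix, as shown by Li, Zhang and Letaief. Existing derivations start from the Laplace transform of the interference, and must then handle its high-order derivatives or extend it to matrix arguments. In this paper, we give a short proof that uses no transform, power series or matrix exponential. Each interferer is viewed as using up a random number of the serving BS's antennas, and outage occurs when the total reaches $M$. This total behaves as a counter that is driven by independent Poisson clocks and stopped at an exponential time. Conditioning on which clock rings first gives one linear equation, which is the Toeplitz formula read entry by entry. The proof covers the full parameter range of the original theorem.
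\end{abstract}

\begin{IEEEkeywords}
Poisson point process, cellular networks, multi-antenna transmission, outage probability, Toeplitz matrix, first-step analysis.
\end{IEEEkeywords}

\section{Introduction}

Dense deployment of base stations (BSs) and multi-antenna transmission are two of the main ways to increase the capacity of a cellular network. With fixed-rate transmission, their effect on throughput and energy efficiency can be computed once the outage probability of a typical user is known. For BSs placed according to a Poisson point process (PPP), Li, Zhang and Letaief \cite[Theorem 1]{Li14} expressed this probability through the inverse of a lower triangular Toeplitz matrix, and built their throughput and energy efficiency analysis on that expression. The formula is much simpler than the calculations that have been used to reach it. The purpose of this paper is to prove it directly.

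\subsection{Related Works and Motivation}

For single-antenna BSs with Rayleigh fading, Andrews \emph{et al.} \cite{Andrews11} obtained the outage probability from the Laplace transform of the interference. With $M$ antennas, the signal gain is Gamma distributed, and the same approach calls for the first $M-1$ derivatives of this transform. In \cite{Li14}, the derivatives were shown to satisfy a recursion. The recursion was solved with nilpotent matrices, the solution was averaged over the serving distance, and the resulting series was summed to a matrix inverse.

The formula was extended to heterogeneous networks in \cite{Li16}, with a revised derivation, and Yu \emph{et al.} \cite{Yu17,Yu18} developed the method into a general framework. They convert the recursion into a differential equation for a power series, and identify the solution with the exponential of a Toeplitz matrix. This is the simplest earlier route to the formula that we know of. More recently, Olson and Andrews \cite{Olson24} extended Campbell's theorem to a matrix-valued Laplace transform, which handles any phase-type signal gain. In their approach, the derivatives are absorbed into functions of Jordan blocks.

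All of these works first solve the problem for a fixed serving distance, and then average. However, the averaged probabilities satisfy a simpler equation than the conditional ones do. We will derive that equation from the model itself.

\subsection{Contributions}

We prove \cite[Theorem 1]{Li14}, under the same assumptions, by counting. The outage probability is written as $\Pr(N\geq M)$ for an integer-valued random variable $N$, and the distribution of $N$ is found by conditioning on a single event. Apart from elementary probability, we use only the marking theorem, the memoryless property of Poisson processes, and Euler's integral for the hypergeometric function. The proof also gives a meaning to every entry of the matrix and of its inverse.

The individual devices are classical. Treating a Gamma variable as an arrival time of a Poisson process is Erlang's method of stages, and first-step analysis of competing clocks is a textbook technique \cite{Ross96}. Normalizing by the serving distance is standard \cite{Andrews11}, and the resulting relative distance process was studied in \cite{Ganti16}. For a different system, namely minimum mean square error reception at a fixed link distance, the outage probability is known to have the form of a Poisson tail in the number of antennas \cite{Ali10,Zhu11}. Our contribution is to combine these devices into a proof of the Toeplitz formula, which to our knowledge has not been done before.

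\subsection{Paper Organization}

Section \ref{Sec:Model} specifies the model. Section \ref{Sec:Outage} states the theorem and reads off some of its consequences, Section \ref{Sec:Comparison} compares the proof with earlier ones, and Section \ref{Sec:Conclusions} concludes. The complete proof is in the Appendix, and Table \ref{tab:Notation} collects the notation.

\begin{table}
\centering\small
\caption{\label{tab:Notation}Main notation}
\begin{tabular}{|c|l|}
\hline
Symbol & Meaning \\ \hline
$\lambda_b$, $p_{\rm a}$ & Density and activity probability of the BSs \\
$M$ & Number of antennas at each BS \\
$\alpha$, $\delta$ & Pathloss exponent, and $\delta\triangleq2/\alpha$ \\
$\hat{\gamma}$ & Threshold on the signal-to-interference ratio \\
$p_{\rm out}$, $p_{\rm s}$ & Outage probability, and $p_{\rm s}\triangleq1-p_{\rm out}$ \\
$N$, $t_n$ & Number of antennas used up by the interference, and $t_n\triangleq\Pr(N=n)$ \\
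\hline
\end{tabular}
\end{table}

\section{System Model and Performance Metric} \label{Sec:Model}

This section recalls the setting in which the theorem of \cite{Li14} is stated.

\subsection{The Network Model}

The BSs form a homogeneous PPP of density $\lambda_b>0$ in $\mathbb{R}^2$, and each has $M\geq1$ antennas. A single-antenna user at the origin is served by its nearest BS, at distance $r_0$, using maximal ratio transmission over Rayleigh fading. All active BSs transmit with the same power, and the pathloss exponent is $\alpha>2$. As in \cite{Li14}, the active interferers are modeled as a PPP of density $\lambda_bp_{\rm a}$. There, $p_{\rm a}$ is a function of the BS-user density ratio; here, it may be any number in $(0,1]$.

Number the interferers $i=1,2,\ldots$ by increasing distance $R_{i0}$ from the user. Let $g_{i0}$ be their channel gains, and let $g_{00}$ be the signal gain. The model then consists of the following assumptions.
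\begin{enumerate}
\item The serving distance satisfies $\Pr(r_0>r)=e^{-\pi\lambda_br^2}$.
\item Given $r_0$, the interferers form a PPP of density $\lambda_bp_{\rm a}$ outside the disk of radius $r_0$ centered at the user.
\item The gains are independent of one another and of the BS locations. For $i\geq1$, $g_{i0}\sim{\rm Exp}(1)$, while $g_{00}$ is Gamma distributed with shape $M$ and unit scale.
\end{enumerate}

\subsection{Network Performance Metric}

The theorem concerns the interference-limited network. For a threshold $\hat{\gamma}>0$, its outage probability is
\begin{equation} \label{eq:Pout_def}
p_{\rm out}=\Pr\left(\frac{g_{00}r_0^{-\alpha}}{\sum_{i\geq1}g_{i0}R_{i0}^{-\alpha}}\leq\hat{\gamma}\right).
\end{equation}

\section{Outage Probability Analysis} \label{Sec:Outage}

In this section, we first explain the idea of the proof and state the theorem. We then show that several known properties of the outage probability follow at once from the same idea.

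\subsection{Analysis of the Outage Probability}

The difficulty in \eqref{eq:Pout_def} is that $g_{00}$ is not memoryless when $M>1$. It is, however, a sum of $M$ independent exponential gains, one for each antenna. Imagine an unlimited supply of such gains, and let the interferers consume them in turn. Outage means that at least $M$ of them are used up. A partly consumed exponential gain is as good as a new one, so the numbers used up by different interferers are independent given the BS locations. We can therefore sort the interferers by these numbers, and obtain independent Poisson classes. The constants $k_1,k_2,\ldots$ in the following theorem are the relative mean sizes of these classes.

\begin{theorem}[Li, Zhang and Letaief \cite{Li14}] \label{Thm:Pout}
Let $\delta=2/\alpha$, and define
\begin{align*}
k_0&=\frac{\delta\hat{\gamma}}{1-\delta}\,{}_2F_1\left(1,1-\delta;2-\delta;-\hat{\gamma}\right),\\
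k_n&=\frac{\delta\hat{\gamma}^n}{n-\delta}\,{}_2F_1\left(n+1,n-\delta;n+1-\delta;-\hat{\gamma}\right),\quad n\geq1,
\end{align*}
where ${}_2F_1$ is the Gauss hypergeometric function. Let $\mathbf{Q}_M$ be the $M\times M$ matrix whose $(l,m)$ entry is $k_{l-m}$ for $l>m$, and $0$ otherwise. Then
\begin{equation} \label{eq:Pout}
p_{\rm out}=1-\frac{1}{p_{\rm a}}\left\Vert\left[\left(k_0+\frac{1}{p_{\rm a}}\right)\mathbf{I}-\mathbf{Q}_M\right]^{-1}\right\Vert_1,
\end{equation}
where $\mathbf{I}$ is the identity matrix and $\Vert\cdot\Vert_1$ is the largest absolute column sum.
\end{theorem}

\begin{IEEEproof}
See Appendix \ref{APP:Proof}.
\end{IEEEproof}

\begin{remark} \label{Rem:Counter}
The proof shows that $p_{\rm out}=\Pr(N\geq M)$, where $N$ is distributed as the final value of the following counter. It starts from $0$, jumps by $n$ at rate $k_n$ for each $n\geq1$, and stops at rate $1/p_{\rm a}$. Thus $\mathbf{Q}_M$ lists the jump rates, the diagonal entry $k_0+1/p_{\rm a}$ is the total rate of jumping or stopping, and the first column of the inverse, divided by $p_{\rm a}$, lists the probabilities $t_n=\Pr(N=n)$ for $n<M$.
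\end{remark}

\subsection{Key Properties of the Outage Probability}

The following properties were derived in \cite{Li14} from the matrix expression. They are not needed for Theorem \ref{Thm:Pout}, but they illustrate how the counter can be used.

\begin{property}
The outage probability is nondecreasing in $p_{\rm a}$.
\end{property}

\begin{IEEEproof}
The jump rates do not involve $p_{\rm a}$, and the stopping time is $p_{\rm a}$ times an ${\rm Exp}(1)$ variable. A larger $p_{\rm a}$ only lets the counter run longer.
\end{IEEEproof}

\begin{property}
The success probability satisfies $p_{\rm s}\leq\left(1+p_{\rm a}\sum_{n\geq M}k_n\right)^{-1}$.
\end{property}

\begin{IEEEproof}
Success requires the counter to stop before any jump of size at least $M$, and the bound is the probability of this event.
\end{IEEEproof}

\begin{property}
Going from $M$ to $M+1$ antennas increases $p_{\rm s}$ by $t_M$.
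\end{property}

\begin{IEEEproof}
We have $p_{\rm s}=\Pr(N<M)$, and the distribution of $N$ does not depend on $M$.
\end{IEEEproof}

\section{Comparison with Existing Derivations} \label{Sec:Comparison}

Table \ref{tab:Comparison} shows how each approach deals with the four parts of the problem.

\begin{table}
\centering\footnotesize
\caption{\label{tab:Comparison}Tools used to reach the Toeplitz formula}
\begin{tabular}{|p{0.12\textwidth}|p{0.19\textwidth}|p{0.19\textwidth}|p{0.18\textwidth}|p{0.16\textwidth}|}
\hline
 & Li \emph{et al.} \cite{Li14} & Yu \emph{et al.} \cite{Yu18} & Olson, Andrews \cite{Olson24} & This paper \\ \hline
Signal gain & Derivatives of the Laplace transform & Derivatives of the Laplace transform & Matrix Laplace transform & Count of Poisson points \\ \hline
Interference & Generating functional, Leibniz recursion & Generating functional, Leibniz recursion & Matrix form of Campbell's theorem & Marking theorem \\ \hline
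Matrix form & Identity between powers of two nilpotent matrices & Differential equation for a power series, matrix exponential & Functions of Jordan blocks & Read off from \eqref{eq:FirstStep} \\ \hline
Serving distance & Termwise integration, Neumann series & Further integration & Further integration & One more clock \\ \hline
\end{tabular}
\end{table}

The variable $N$ explains where the saving comes from. The scaled derivatives of the Laplace transform in \cite{Li14,Yu18} are the conditional probabilities $\Pr(N=n\mid r_0)$. The recursion found there is the classical recursion for a compound Poisson distribution \cite{Panjer81}. It contains the weights $(n-i)/n$, so it is not a Toeplitz system, and most of the work in those derivations goes into removing these weights. Here they never appear, because the serving distance is kept random and serves as a memoryless stopping time. The resulting equation \eqref{eq:FirstStep} does occur in \cite[Appendix B]{Li14}, but as a consequence of the theorem.

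Similarly, the power series of \cite{Yu18} is ${\rm E}[z^N\mid r_0]$. This observation would let one skip the recursion and the differential equation in that derivation. One would still have to evaluate the transform, integrate it over $r_0$, expand it in $z$, and pass from series to matrices. The counting proof works with the probabilities themselves throughout.

The frameworks of \cite{Yu18,Olson24} cover more than Theorem \ref{Thm:Pout}, including noise and other distributions of the serving distance. Our claim of simplicity concerns Theorem \ref{Thm:Pout} only.

\section{Conclusions} \label{Sec:Conclusions}

In this paper, we proved the Toeplitz formula for the outage probability of a multi-antenna Poisson cellular network by counting the antennas that the interferers use up. The formula turned out to be the first-step equation of a counter stopped at an exponential time. The exponential distribution of the interference gains was needed only to evaluate the rates $k_n$, so the same argument may also be convenient for other transmission schemes whose signal gain is Gamma distributed with an integer shape.

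\appendix

\subsection{Standard Facts} \label{APP:Facts}

\begin{fact}[Marking {\cite[Ch. 5]{Kingman93}}] \label{Fact:Marking}
Suppose that each point $v$ of a PPP with intensity $\mu(v)$ independently receives the label $n\in\{0,1,\ldots\}$ with probability $q_n(v)$. Then the points with labels $0,1,\ldots$ form independent PPPs with intensities $q_n(v)\mu(v)$.
\end{fact}

\begin{fact}[Competing clocks {\cite[Chs. 2 and 5]{Ross96}}] \label{Fact:Clocks}
Suppose that clocks ring according to independent Poisson processes with rates $c_j$, where $0<c=\sum_jc_j<\infty$. Then clock $j$ rings first with probability $c_j/c$. After the first ring, all clocks start afresh, independently of the past.
\end{fact}

\begin{fact}[Euler's integral {\cite[Eq. 15.6.1]{NIST10}}] \label{Fact:Euler}
For real $a$, $b>0$ and $x\geq0$,
\[
\int_0^1\frac{v^{b-1}}{(1+xv)^a}\,dv=\frac{1}{b}\,{}_2F_1(a,b;b+1;-x).
\]
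\end{fact}

\subsection{Proof of Theorem \ref{Thm:Pout}} \label{APP:Proof}

\emph{Step 1: Count the antennas used up.}
Put $v_i=(r_0/R_{i0})^\alpha\in(0,1)$ and $X_i=\hat{\gamma}v_ig_{i0}$, so that outage is the event $g_{00}\leq\sum_iX_i$. We may take $g_{00}$ to be the $M$th point of a unit-rate Poisson process on $(0,\infty)$ that is independent of the locations and of the other gains. Starting from $0$, lay half-open intervals of lengths $X_1,X_2,\ldots$ end to end. Let $N_i$ be the number of points of this process in the $i$th interval, and let $N=\sum_iN_i$. Outside the null event $g_{00}=\sum_iX_i$, outage occurs exactly when the intervals cover the $M$th point. Hence
\begin{equation} \label{eq:Count}
p_{\rm out}=\Pr(N\geq M).
\end{equation}

The intervals are disjoint, so given the locations and the interference gains, the $N_i$ are independent Poisson variables with means $X_i$. Since the gains are independent, the $N_i$ remain independent given the locations alone, and $N_i=n$ then has probability $q_n(v_i)$, where
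\begin{equation} \label{eq:qn}
q_n(v)=\int_0^\infty\frac{(\hat{\gamma}vg)^n}{n!}e^{-\hat{\gamma}vg}\,e^{-g}\,dg=\frac{(\hat{\gamma}v)^n}{(1+\hat{\gamma}v)^{n+1}}.
\end{equation}

\emph{Step 2: Sort the interferers.}
Put $\tau=\pi\lambda_bp_{\rm a}r_0^2$, which is exponential with rate $1/p_{\rm a}$ by Assumption 1. An interferer has $v_i>v$ when $r_0<R_{i0}<r_0v^{-1/\alpha}$. Given $\tau$, the mean number of these interferers is $\tau(v^{-\delta}-1)$, so the $v_i$ form a PPP on $(0,1)$ with intensity $\tau\delta v^{-\delta-1}$.

For $n\geq1$, let $K_n$ be the number of interferers with $N_i=n$, so that $N=\sum_{n\geq1}nK_n$. By Fact \ref{Fact:Marking}, given $\tau$, the $K_n$ are independent Poisson variables with means
\begin{equation} \label{eq:kn}
\tau\delta\int_0^1q_n(v)v^{-\delta-1}\,dv=\tau k_n,
\end{equation}
where we used Fact \ref{Fact:Euler} with $(a,b)=(n+1,n-\delta)$. Since $\sum_{n\geq1}q_n(v)=\hat{\gamma}v/(1+\hat{\gamma}v)$, summing \eqref{eq:kn} and taking $(a,b)=(1,1-\delta)$ gives
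\begin{equation} \label{eq:k0}
\sum_{n\geq1}k_n=\delta\hat{\gamma}\int_0^1\frac{v^{-\delta}}{1+\hat{\gamma}v}\,dv=k_0<\infty.
\end{equation}

\emph{Step 3: Condition on the first ring.}
Take independent Poisson clocks with rates $k_1,k_2,\ldots$, and an independent stop clock with rate $1/p_{\rm a}$. Start a counter at $0$, add $j$ whenever clock $j$ rings, and halt at the first ring of the stop clock. The halting time is distributed as $\tau$. Given that it equals $s$, the numbers of rings of clocks $1,2,\ldots$ are independent Poisson variables with means $sk_1,sk_2,\ldots$. By Step 2, the final value of the counter is therefore distributed as $N$.

By \eqref{eq:k0}, the total rate of all clocks is $k_0+1/p_{\rm a}$. If the stop clock rings first, the final value is $0$. If clock $j$ rings first, the final value is $j$ plus a fresh copy of $N$. With $t_n=\Pr(N=n)$, Fact \ref{Fact:Clocks} thus gives
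\begin{equation} \label{eq:FirstStep}
\left(k_0+\frac{1}{p_{\rm a}}\right)t_n=\frac{1}{p_{\rm a}}\mathbf{1}\{n=0\}+\sum_{j=1}^{n}k_jt_{n-j},\qquad n\geq0.
\end{equation}

Let $\mathbf{T}_M$ be the $M\times M$ lower triangular matrix with $(l,m)$ entry $t_{l-m}$ for $l\geq m$. Then
\[
\left[\left(k_0+\frac{1}{p_{\rm a}}\right)\mathbf{I}-\mathbf{Q}_M\right]\mathbf{T}_M=\frac{1}{p_{\rm a}}\mathbf{I},
\]
because both sides vanish above the diagonal, and for $l\geq m$ the $(l,m)$ entry of this identity is \eqref{eq:FirstStep} with $n=l-m$. The $t_n$ are nonnegative, so the first column of $\mathbf{T}_M$ has the largest absolute sum. Therefore,
\[
\frac{1}{p_{\rm a}}\left\Vert\left[\left(k_0+\frac{1}{p_{\rm a}}\right)\mathbf{I}-\mathbf{Q}_M\right]^{-1}\right\Vert_1=\Vert\mathbf{T}_M\Vert_1=\sum_{n=0}^{M-1}t_n=\Pr(N<M),
\]
which together with \eqref{eq:Count} proves \eqref{eq:Pout}. \hfill$\blacksquare$

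\end{document}
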